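\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Oc}{\overline{\mathcal{O}}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\Ub}{\bar U}

\title{A short proof of uniqueness for Besov solutions\\ to hyperbolic systems of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghoshal, Jana and Koumatos proved that a solution of a hyperbolic system which has Besov regularity $B^{\alpha,\infty}_q$, $\alpha>1/2$, and obeys a one-sided bound is the only dissipative solution with its initial data. We give a short, self-contained proof. The Besov solution is compared only with constant states, and the constant is then replaced by the second solution as in Kruzhkov's doubling of variables. The second solution thus never meets a commutator. The growth assumptions of the original theorem drop out and $q=2$ suffices for every system. If the entropy variable is a $C^2$ function of the state, the same argument works in $B^{\alpha,\infty}_3$ with $\alpha>1/3$.
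\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega=\R^d/\mathbb{Z}^d$, $T>0$, and let $\Oo\subset\R^m$ be an open set of states. We study the system
\begin{equation}\label{eq:system}
\pa_tA(U)+\pa_kF_k(U)=0\quad\text{in }\Omega\times(0,T),
\end{equation}
with summation over $k=1,\dots,d$. The system is assumed to carry an entropy $H$, entropy fluxes $Q_k$ and an entropy variable $G:\Oo\to\R^m$ such that
\begin{equation}\label{eq:entropy}
DH=G^TDA,\qquad DQ_k=G^TDF_k,\qquad D^2H-G\cdot D^2A>0\qquad\text{on }\Oo.
\end{equation}
A weak solution is called dissipative if its total entropy does not increase.

By the relative entropy method of Dafermos \cite{Daf} and DiPerna \cite{DiP}, a Lipschitz solution $\Ub$ coincides with every dissipative solution $U$ having the same data; see \cite{CT,GKS} for systems written as in \eqref{eq:system}. For the isentropic Euler equations, Feireisl, Ghoshal and Jana \cite{FGJ} replaced the Lipschitz bound by Besov regularity of order $\alpha>1/2$ and a one-sided bound on the velocity gradient. Related results cover the complete Euler system \cite{GJ} and flows with vacuum \cite{GJW}. Ghoshal, Jana and Koumatos \cite[Theorem 3.1]{GJK} obtained the theorem for general systems \eqref{eq:system}. The exponent $1/2$ also appears in recent work of Cheng, Faile and Krupa \cite{CFK}, which needs no one-sided bound but concerns small solutions of genuinely nonlinear $2\times2$ systems in one dimension.

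The proofs in \cite{FGJ,GJK} derive a relative entropy inequality between $U$ and a smooth function, and insert a mollification of $\Ub$. The resulting commutators are multiplied by functions of $U$, which may be unbounded and has no regularity. They must therefore vanish in a norm matched to the integrability of $A(U)$ and $F_k(U)$. In \cite{GJK} this leads to commutator estimates for $A$, $F_k$ and $G$, a distinction between the linear and nonlinear components of $G$, an additional growth condition on the fluxes, and an exponent $q$ depending on the system. A further limit is needed to reach the initial time.

Here we avoid these steps by first taking $U$ to be a \emph{constant} $\xi$. The errors then need only vanish as distributions, which follows from one Taylor expansion and one integration by parts. The inequality so obtained is linear in a few fixed functions of $(x,t)$, with $\xi$ appearing only in the coefficients. It can therefore be convolved with no error at all. After convolution it holds at every point and for every $\xi$, so we may put $\xi=U(x,t)$ and integrate. This gives the theorem.

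The tools are classical. Replacing a constant by a second solution is Kruzhkov's idea \cite{Kru}, and kernels that are one-sided in time are familiar from the same scalar theory, see e.g.\ \cite{EGH}. The algebraic identity we use is that of \cite{Daf,DiP}. The two error terms are estimated as in work on Onsager's conjecture \cite{CET,GMS} and in \cite{FGJ}. Relative entropy with a constant in the second argument is also standard, see e.g.\ \cite{LV}. Our contribution is to place the constant in the first argument and to observe that the whole theorem reduces to that case.

Section \ref{sec:prelim} fixes the setting. The theorem is stated and proved in Section \ref{sec:main}, together with its extension to $\alpha>1/3$. Section \ref{sec:appl} contains two examples.

\section{Notation and preliminaries}\label{sec:prelim}

Besides \eqref{eq:entropy}, we use only the first two structural hypotheses of \cite{GJK}.

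\begin{assumption}\label{ass}\leavevmode
\begin{description}
\item[(H0)] The sets $\Oo$ and $A(\Oo)$ are open and convex, $A,F_k,H\in C^2(\Oo)\cap C(\Oc)$, and $A:\Oo\to A(\Oo)$ is invertible with $DA$ nonsingular.
\item[(H1)] There are $p>1$ and $c,C>0$ such that $H\geq c|A|^p-C$.
\end{description}
\end{assumption}

The invertibility of $A$ is a standing convention in \cite{GJK}, where the hypotheses are phrased through
\[
\eta=H\circ A^{-1},\qquad f_k=F_k\circ A^{-1},\qquad q_k=Q_k\circ A^{-1}.
\]
From now on gradients of scalar functions are column vectors. Then \eqref{eq:entropy} says that $G=D\eta\circ A$, $Dq_k=Df_k^TD\eta$ and $D^2\eta>0$. In particular $\eta,f_k,q_k\in C^2(A(\Oo))$, and the symmetry of $D^2q_k$ gives
\begin{equation}\label{eq:sym}
D^2\eta\,Df_k=Df_k^T\,D^2\eta .
\end{equation}

For a function $g$ on $A(\Oo)$ we write $g(a|z)=g(a)-g(z)-Dg(z)\cdot(a-z)$ for its Taylor remainder. The relative entropy and relative fluxes are defined for $(\xi,\bar\xi)\in\Oc\times\Oo$ by
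\begin{align*}
H(\xi|\bar\xi)&=H(\xi)-H(\bar\xi)-G(\bar\xi)\cdot\big(A(\xi)-A(\bar\xi)\big),\\
F_k(\xi|\bar\xi)&=F_k(\xi)-F_k(\bar\xi)-DF_k(\bar\xi)DA(\bar\xi)^{-1}\big(A(\xi)-A(\bar\xi)\big).
\end{align*}
When $\xi\in\Oo$, they equal $\eta(A(\xi)|A(\bar\xi))$ and $f_k(A(\xi)|A(\bar\xi))$.

\begin{definition}
Let $U_0:\Omega\to\Oc$ with $H(U_0)\in L^1(\Omega)$. A map $U:\Omega\times(0,T)\to\Oc$ is a \emph{weak solution} with data $U_0$ if $A(U)$ and $F_k(U)$ are integrable and
\begin{equation}\label{eq:weak}
\int_0^\tau\!\!\int_\Omega \big(A(U)\cdot\pa_t\Psi+F_k(U)\cdot\pa_k\Psi\big)
=\int_\Omega A(U(\tau))\cdot\Psi(\tau)-\int_\Omega A(U_0)\cdot\Psi(0)
\end{equation}
for all $\Psi\in C^1(\Omega\times[0,T];\R^m)$ and a.e.\ $\tau$. It is \emph{dissipative} if, in addition,
\begin{equation}\label{eq:diss}
\int_\Omega H(U(\tau))\leq\int_\Omega H(U_0)\quad\text{for a.e. }\tau\in(0,T).
\end{equation}
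\end{definition}

The definition in \cite{GJK} also compares the entropy at two positive times, which we shall not need. By (H1), a dissipative solution satisfies
\begin{equation}\label{eq:bounds}
H(U)\in L^\infty(0,T;L^1(\Omega)),\qquad A(U)\in L^\infty(0,T;L^p(\Omega)),\qquad A(U_0)\in L^p(\Omega).
\end{equation}

The regularity of the reference solution $\Ub$ will be measured in space only. Given a compact interval $J\subset(0,T)$, let $\|\cdot\|_r$ be the norm of $L^r(\Omega\times J)$ and set
\[
\omega_r(\e)=\sup_{|y|\leq\e}\|\Ub(\cdot-y,\cdot)-\Ub\|_r .
\]
If $\Ub\in B^{\alpha,\infty}_q(\Omega\times J)$, then $\omega_q(\e)=O(\e^\alpha)$ by the definition of that space, and hence $\omega_r(\e)=O(\e^\alpha)$ for all $r\leq q$.

Let $g^\e=g*\zeta^\e$ denote convolution in $x$ with a standard nonnegative mollifier supported in $\{|y|\leq\e\}$. Since $\int\zeta^\e=1$ and $\int\nabla\zeta^\e=0$, Minkowski's inequality shows that, whenever $g$ is a Lipschitz function of $\Ub$,
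\begin{equation}\label{eq:moll}
\|g(\cdot-y,\cdot)-g^\e\|_r+\e\|\nabla g^\e\|_r\leq C\omega_r(\e)\quad\text{for }|y|\leq\e.
\end{equation}

Finally, the relative entropy separates states, including those on $\pa\Oo$; compare \cite[Lemma 2.9]{GJK} and \cite[Lemma A.1]{GKS}.

\begin{lemma}\label{lem:pos}
Let $(\xi,\bar\xi)\in\Oc\times\Oo$. Then $H(\xi|\bar\xi)\geq0$. If $H(\xi|\bar\xi)=0$ or $A(\xi)=A(\bar\xi)$, then $\xi=\bar\xi$.
\end{lemma}

\begin{proof}
The convex function $g=\eta(\cdot|A(\bar\xi))$ vanishes at $A(\bar\xi)$ and is positive elsewhere. Taking $\xi_n\in\Oo$ with $\xi_n\to\xi$, we get $H(\xi|\bar\xi)=\lim g(A(\xi_n))\geq0$. Outside any small ball centred at $A(\bar\xi)$, convexity bounds $g$ below by its positive minimum on the boundary of that ball. Either hypothesis thus forces $A(\xi_n)\to A(\bar\xi)$, and $\xi_n\to\bar\xi$ by the continuity of $A^{-1}$.
\end{proof}

\section{Main result}\label{sec:main}

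\begin{theorem}\label{thm}
Assume \eqref{eq:entropy}, {\rm(H0)} and {\rm(H1)}. Let $\Ub\in C([0,T);L^1(\Omega))$ be a weak solution of \eqref{eq:system} with values in a compact set $K\subset\Oo$, and suppose that:
\begin{enumerate}
\item $\omega_2(\e)=o(\e^{1/2})$ as $\e\to0$, for each compact interval $J\subset(0,T)$;
\item there is $b\in L^1(0,T)$ such that, for a.e.\ $t$,
\begin{equation}\label{eq:osc}\tag{OSC}
\int_\Omega\Big(-\pa_k\varphi(x)\,G(\Ub(x,t))\cdot F_k(\xi|\bar\xi)+b(t)\varphi(x)H(\xi|\bar\xi)\Big)\,dx\geq0
\end{equation}
for all $0\leq\varphi\in C^\infty(\Omega)$ and $(\xi,\bar\xi)\in\Oc\times\Oo$.
\end{enumerate}
Then every dissipative solution $U$ with data $U_0$ satisfies
\begin{equation}\label{eq:stab}
\int_\Omega H(U|\Ub)(\tau)\leq\exp\Big(\int_0^\tau |b|\Big)\int_\Omega H(U_0|\Ub(0))\quad\text{for a.e. }\tau\in(0,T).
\end{equation}
If $\Ub$ also has data $U_0$, then $U=\Ub$ a.e.\ in $\Omega\times(0,T)$.
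\end{theorem}

With one more derivative on $G$, the regularity can be lowered to the Onsager exponent.

\begin{corollary}\label{cor}
If $G\in C^2(\Oo)$, hypothesis 1 of Theorem \ref{thm} may be replaced by $\omega_3(\e)=o(\e^{1/3})$ for each $J$. In particular, it suffices that $\Ub\in B^{\alpha,\infty}_3(\Omega\times(\delta,T))$ for some $\alpha>1/3$ and all $\delta>0$.
\end{corollary}

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 3.1]{GJK}. There $\Ub$ has the same compact range, continuity in time and one-sided bound, and belongs to $B^{\alpha,\infty}_q(\Omega\times(\delta,T))$ for all $\delta>0$, with $\alpha>1/2$ and $q\geq2p/(p-1)>2$. Hence $\omega_2(\e)=O(\e^\alpha)=o(\e^{1/2})$. Neither the dissipativity of $\Ub$ nor the growth conditions (H2a)--(H2c) of \cite{GJK} are used, beyond the integrability of $F_k(U)$ that gives \eqref{eq:weak} a meaning. Our proof also needs only $G\in C^1$, which is what (H0) provides, whereas \cite{GJK} applies to $G$ a commutator estimate for $C^2$ functions.

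Hypothesis 1 also holds if $\Ub\in L^2_{\rm loc}(0,T;B^{\alpha,\infty}_2(\Omega))$ with $\alpha>1/2$, whether or not $A$ is linear. The spatial variant \cite[Corollary 3.2]{GJK} is stated with $L^1$ in time, although its proof integrates the square of the Besov seminorm. We make no claim about the $L^1$ case.
\end{remark}

The proof rests on the case of a constant competitor. Introduce the entropy variable and the potentials of Godunov \cite{God}, evaluated along $\Ub$:
\[
W=G(\Ub),\qquad P=W\cdot A(\Ub)-H(\Ub),\qquad P_k=W\cdot F_k(\Ub)-Q_k(\Ub).
\]
These functions are bounded, and
\begin{equation}\label{eq:split}
H(\xi|\Ub)=H(\xi)+P-A(\xi)\cdot W .
\end{equation}

\begin{proposition}\label{prop}
Let $\Ub$ be as in Theorem \ref{thm}. For every constant $\xi\in\Oc$,
\begin{equation}\label{eq:const}
\pa_t\big(P-A(\xi)\cdot W\big)+\pa_k\big(P_k-F_k(\xi)\cdot W\big)\leq b\,H(\xi|\Ub)\quad\text{in }\mathcal{D}'(\Omega\times(0,T)).
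\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume $\xi\in\Oo$. Put $a=A(\xi)$, $V=A(\Ub)$ and
\[
h(z)=\eta(a|z),\qquad j_k(z)=D\eta(z)\cdot\big(f_k(z)-f_k(a)\big)-q_k(z).
\]
Then $W=D\eta(V)$, and \eqref{eq:const} reads $\pa_th(V)+\pa_kj_k(V)\leq b\,h(V)$. We have $Dh(z)=D^2\eta(z)(z-a)$ and, by \eqref{eq:sym},
\begin{equation}\label{eq:alg}
Dj_k(z)=D^2\eta(z)\big(f_k(z)-f_k(a)\big)=Df_k(z)^TDh(z)-D^2\eta(z)f_k(a|z).
\end{equation}

The mollification $V^\e$ takes values in the convex hull of $A(K)$, a compact subset of $A(\Oo)$. It is Lipschitz in $(x,t)$, because $\pa_tV^\e=-\pa_kf_k(V)^\e$. The chain rule and \eqref{eq:alg} give
\[
\pa_th(V^\e)+\pa_kj_k(V^\e)=Dh(V^\e)\cdot R^\e-f_k(a|V^\e)\cdot\pa_kD\eta(V^\e),\qquad R^\e:=\pa_k\big(f_k(V^\e)-f_k(V)^\e\big).
\]
On the other hand, \eqref{eq:osc} with $\varphi=\zeta^\e(x-\cdot)$ and $\bar\xi=A^{-1}(V^\e(x,t))$ says that
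\[
0\leq f_k(a|V^\e)\cdot\pa_kW^\e+b\,h(V^\e).
\]
Adding the two relations, we obtain
\begin{equation}\label{eq:approx}
\pa_th(V^\e)+\pa_kj_k(V^\e)-b\,h(V^\e)\leq Dh(V^\e)\cdot R^\e+f_k(a|V^\e)\cdot\pa_k\big(W^\e-D\eta(V^\e)\big).
\end{equation}

Since $V^\e\to V$ boundedly and a.e., it remains to show that the right-hand side tends to zero when tested with a smooth $\psi$ supported in some $\Omega\times J$. For the first term, $\int\nabla\zeta^\e=0$ implies
\[
R^\e(x,t)=-\int f_k\big(V(x-y,t)\,\big|\,V^\e(x,t)\big)\,\pa_k\zeta^\e(y)\,dy .
\]
The Taylor remainder is quadratic, so $\|R^\e\|_1\leq C\omega_2(\e)^2/\e\to0$ by \eqref{eq:moll}. In the second term we integrate by parts. As $f_k(a|\cdot)$ and $D\eta$ are $C^1$, \eqref{eq:moll} bounds the result by
\[
\big\|\pa_k\big(\psi f_k(a|V^\e)\big)\big\|_2\,\Big(\|W^\e-W\|_2+\|D\eta(V)-D\eta(V^\e)\|_2\Big)\leq C\Big(1+\frac{\omega_2(\e)}{\e}\Big)\omega_2(\e)\to0.\qedhere
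\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Fix $0\leq\theta\in C_c^\infty(\R^d\times(0,1))$ with integral one. Extending functions by zero for $t\geq T$, set
\[
[g]_n(x,t)=\iint g\Big(x+\frac yn,\,t+\frac sn\Big)\,\theta(y,s)\,dy\,ds .
\]
This average looks only forward in time. Its kernel is therefore an admissible test function in \eqref{eq:const} for every $t\in[0,T-1/n]$, including $t=0$. In view of \eqref{eq:split}, for all such $t$, all $x\in\Omega$ and all $\xi\in\Oc$,
\[
\pa_t[P]_n+\pa_k[P_k]_n-A(\xi)\cdot\pa_t[W]_n-F_k(\xi)\cdot\pa_k[W]_n\leq[b]_nH(\xi)+[bP]_n-A(\xi)\cdot[bW]_n .
\]
Choose $\xi=U(x,t)$ and integrate over $\Omega\times(0,\tau)$. The term $\pa_k[P_k]_n$ integrates to zero, and the next two terms are given by \eqref{eq:weak} with $\Psi=[W]_n$. Writing $U(0)=U_0$, we find for a.e.\ $\tau<T$ and all large $n$
\[
\int_\Omega\big([P]_n-A(U)\cdot[W]_n\big)\,\bigg|_{t=0}^{t=\tau}\leq\int_0^\tau\!\!\int_\Omega\big([b]_nH(U)+[bP]_n-A(U)\cdot[bW]_n\big).
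\]

Let $n\to\infty$ and put $p'=p/(p-1)$. The functions $W$ and $P$ are bounded and continuous in time with values in $L^1(\Omega)$, hence also with values in $L^{p'}(\Omega)$. Their averages thus converge in $L^{p'}(\Omega)$ at $t=0$ and at $t=\tau$. The averages of $bW$ and $bP$ converge in $L^1(0,T;L^{p'}(\Omega))$, and those of $b$ in $L^1(0,T)$. By \eqref{eq:bounds} we may therefore remove all the brackets. Adding \eqref{eq:diss} and using \eqref{eq:split}, we arrive at
\[
\int_\Omega H(U|\Ub)(\tau)\leq\int_\Omega H(U_0|\Ub(0))+\int_0^\tau b(t)\int_\Omega H(U|\Ub)(t)\,dt .
\]
The function $t\mapsto\int_\Omega H(U|\Ub)(t)$ is nonnegative and essentially bounded, so Gr\"onwall's lemma yields \eqref{eq:stab}.

If $\Ub$ has data $U_0$, letting $\tau\to0$ in its weak formulation gives $A(\Ub(0))=A(U_0)$. By Lemma \ref{lem:pos}, $\Ub(0)=U_0$. Then $H(U|\Ub)=0$ a.e.\ by \eqref{eq:stab}, and the same lemma gives $U=\Ub$ a.e.
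\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Hypothesis 1 served only to show that the right-hand side of \eqref{eq:approx} tends to zero in $\mathcal D'$. Now $D\eta=G\circ A^{-1}\in C^2$ and $Dh\in C^1$. That right-hand side is thus a finite sum of terms $\beta(V^\e)\,\pa_k\big(g(V)^\e-g(V^\e)\big)$ with $\beta\in C^1$ and $g\in C^2$. The formula
\[
\big(g(V)^\e-g(V^\e)\big)(x,t)=\int g\big(V(x-y,t)\,\big|\,V^\e(x,t)\big)\,\zeta^\e(y)\,dy
\]
and \eqref{eq:moll} give $\|g(V)^\e-g(V^\e)\|_{3/2}\leq C\omega_3(\e)^2$. After testing with $\psi$ and integrating by parts, H\"older's inequality bounds each term by $C(1+\omega_3(\e)/\e)\,\omega_3(\e)^2$, which tends to zero.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Isentropic Euler system}

Let $\gamma>1$, $\Pi(\rho)=\rho^\gamma/(\gamma-1)$, $U=(\rho,u)$ and $\Oo=(0,\infty)\times\R^d$. The system is given by
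\[
A=(\rho,\rho u),\quad F_k=(\rho u_k,\ \rho u_ku+\rho^\gamma e_k),\quad H=\tfrac12\rho|u|^2+\Pi(\rho),\quad G=\big(\Pi'(\rho)-\tfrac12|u|^2,\ u\big).
\]
As in \cite[Section 4.1]{GJK}, conditions \eqref{eq:entropy}, (H0) and (H1) hold with $p=2\gamma/(\gamma+1)$, and $G$ is smooth on $\Oo$. For $\xi=(\rho,u)$ and $\bar\xi=(r,v)$,
\begin{align*}
H(\xi|\bar\xi)&=\tfrac12\rho|u-v|^2+\Pi(\rho|r),\\
F_k(\xi|\bar\xi)&=\big(0,\ \rho(u_k-v_k)(u-v)+(\gamma-1)\Pi(\rho|r)e_k\big).
\end{align*}
Suppose that the velocity of $\Ub=(\bar\rho,\bar u)$ satisfies $z\cdot(\nabla\bar u)z\geq-\lambda(t)|z|^2$ in distributions for all $z\in\R^d$, with $0\leq\lambda\in L^1(0,T)$. Then \eqref{eq:osc} holds with $b=\max\{2,d(\gamma-1)\}\,\lambda$.

By Corollary \ref{cor}, the uniqueness theorem \cite[Theorem 2.1]{FGJ}, proved there for $\alpha>1/2$ and $q\geq4\gamma/(\gamma-1)$, remains true for $\alpha>1/3$ and $q=3$. Ghoshal and Jana \cite{GJ} had reached the exponent $1/3$ for Euler systems when \emph{both} solutions have this regularity. Here the second solution is an arbitrary dissipative one.

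\subsection{Burgers' equation and the endpoint}

Take $d=m=1$, $A(U)=U$, $F_1(U)=H(U)=U^2/2$ and $T<1$. Let $\Ub(x,t)=-x/(1-t)$ for $|x|<1/2$, extended periodically. Its only discontinuity is a stationary upward jump between opposite values. Hence $\Ub$ is a weak solution, and $\pa_x\Ub\geq-1/(1-t)$, which is \eqref{eq:osc}. Moreover $\omega_r(\e)=O(\e^{1/r})$. However, $\int_\Omega H(\Ub)$ is strictly increasing in time, so $\Ub$ differs from the Kruzhkov solution with the same data. As long as $\Ub$ is only assumed to be a weak solution, $o$ therefore cannot be replaced by $O$ in Theorem \ref{thm} or in Corollary \ref{cor}.

\end{document}
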